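\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\exS}{\mathrm{ex}_\Sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{The Füredi--Kündgen multigraph problem:\\ a solution below density two, and NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(s,q)$-graph is a multigraph in which no $s$ vertices span more than $q$ edges. In 2002 Füredi and Kündgen found the maximum edge density of a large $(s,q)$-graph when $q>(s-1)\binom s2$, and left smaller values of $q$ open.

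We solve their problem for every $s$ and every $q<2\binom s2$: a join of rook patterns is always optimal, and the density is given by an explicit formula of knapsack type. This proves the additive conjecture of Falgas-Ravry, Mond, Sarkar and Souza. We then confirm those authors' suspicion that the problem is intractable. Given $s$ and $q$ in binary, it is NP-hard, under zero-error randomised reductions, to compute the density even to within $s^{-\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the largest number of edges in a multigraph all of whose $s$-vertex subsets are sparse. We recall the problem in Section~\ref{sub:background} and what is known about it in Section~\ref{sub:previous}. Our results are stated in Section~\ref{sub:contributions}, and Section~\ref{sub:organisation} is a guide to the proofs.

\subsection{Background and motivation}\label{sub:background}

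Erdős~\cite{Erd} asked how many edges an $n$-vertex graph can have if no $s$ of its vertices span more than $q$ edges. Turán's theorem answers the case $q=\binom s2-1$, and the Erdős--Stone theorem gives the limiting edge density for all $s$ and $q$. Bondy and Tuza~\cite{BT} and Kuchenbrod~\cite{Kuc} took up the question for weighted graphs. Results of this kind were later used by de Caen and Füredi~\cite{dCF} to find the Turán density of the Fano plane.

A \emph{multigraph} assigns a non-negative integer multiplicity to each pair of its vertices. It is an \emph{$(s,q)$-graph} if the multiplicities inside any $s$ vertices add up to at most $q$. Let $\exS(n,s,q)$ be the largest total multiplicity of an $(s,q)$-graph on $n$ vertices. By averaging, $\exS(n,s,q)/\binom n2$ is non-increasing for $n\ge s$. We write $\exS(s,q)$ for its limit.

Füredi and Kündgen~\cite{FK} showed that if negative multiplicities are permitted, then the corresponding limit is
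\begin{equation}\label{eq:FK}
m(s,q)=\min\Big\{m:\ \sum_{i=1}^{s-1}\lfloor 1+mi\rfloor>q\Big\}.
\end{equation}
For $q>(s-1)\binom s2$ their constructions are genuine multigraphs, so that $\exS(s,q)=m(s,q)$. They observed that this can fail for smaller $q$, which leaves the following problem (see~\cite[Problem 1.1]{FMSS}).

\begin{problem}[Füredi--Kündgen]\label{prob:FK}
Find $\exS(s,q)$ when $q\le (s-1)\binom s2$.
\end{problem}

Mubayi and Terry~\cite{MT} posed a companion problem in which the product of the multiplicities replaces their sum; see~\cite{DFT,FMSS}. Here we consider only sums.

\subsection{Previous work on the Füredi--Kündgen problem}\label{sub:previous}

The known constructions are described by patterns.

\begin{definition}[Patterns and blow-ups]
A \emph{pattern} $P$ is a symmetric matrix $A_P$ of non-negative integers, indexed by a finite non-empty set $V(P)$. Its diagonal entries are called \emph{loops}. A \emph{blow-up} of $P$ is a multigraph with a vertex partition $(U_i)_{i\in V(P)}$, empty parts allowed, in which distinct vertices $u\in U_i$ and $v\in U_j$ are joined with multiplicity $(A_P)_{ij}$.
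\end{definition}

Let $\Sigma_s(P)$ be the largest total multiplicity of an $s$-vertex blow-up of $P$. Call $P$ \emph{$(s,q)$-admissible} if $\Sigma_s(P)\le q$. The best large blow-ups of $P$ have limiting density
\[
\sigma_P=\max\Big\{x^{\mathrm T}A_Px:\ x\ge0,\ \sum_i x_i=1\Big\},
\]
so $\exS(s,q)\ge\sigma_P$ whenever $P$ is admissible.

For $q<\binom s2$, Problem~\ref{prob:FK} reduces to the graph case~\cite[Proposition 1.21]{FMSS}. Falgas-Ravry, Mond, Sarkar and Souza~\cite[Theorem 1.22]{FMSS} solved it for
\[
\binom s2\le q<\binom s2+\Big\lfloor\frac{3s^2}{26}+\frac s2\Big\rfloor,
\]
where the answer is one of $1$, $8/7$, $7/6$ and $6/5$. They conjectured the answer up to density $4/3$~\cite[Conjecture 5.1]{FMSS}, and asked for the rest of the range $q<2\binom s2$ to be settled. They also suggested that the general problem may be computationally intractable.

The densities of patterns have been studied in their own right, beginning with Brown, Erdős and Simonovits~\cite{BES} and Sidorenko~\cite{Sid}. Horn, La Fleur and Rödl~\cite{HLR} proved that every number in $[0,2)$ is a jump for multigraphs. These results do not say which patterns are admissible for a given pair $(s,q)$.

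\subsection{Our contributions}\label{sub:contributions}

\subsubsection{Overview}
We solve Problem~\ref{prob:FK} throughout the range $q<2\binom s2$. We then use the solution to prove that the problem is NP-hard. The range $2\binom s2\le q\le(s-1)\binom s2$ remains open, but the hardness result shows that no efficiently computable formula can cover all $s$ and $q$ unless $\mathrm{NP}=\mathrm{ZPP}$.

\subsubsection{The extremal density below two}

\begin{definition}[Rook patterns and joins]
For positive integers $k$ and $l$, the \emph{rook pattern} $Q_{k,l}$ has as its vertices the cells of a $k\times l$ board. All its loops are $0$. Two distinct cells have multiplicity $1$ if they share a row or a column, and multiplicity $2$ otherwise. We also count as a rook pattern the single vertex with loop $1$, denoted by $Q_{1,\infty}$.

The \emph{join} $P\vee P'$ consists of disjoint copies of $P$ and $P'$ with multiplicity $2$ on every pair between them. A \emph{rook join} is a join of one or more rook patterns, its \emph{factors}.
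\end{definition}

Let $\nu_j(k,l)$ be the $j$th smallest of the numbers $k,2k,3k,\dots,l,2l,3l,\dots$, where a number occurring in both lists is counted twice. For $(k,l)=(1,\infty)$ we set $\nu_j(k,l)=j$ and $kl/(k+l)=1$. Write $y^+=\max\{y,0\}$.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $0\le q<2\binom s2$. Then $\exS(s,q)=2-1/R$, where $R$ is the maximum of
\[
\sum_i\frac{k_il_i}{k_i+l_i}
\]
over all rook joins $\bigvee_i Q_{k_i,l_i}$ satisfying
\begin{equation}\label{eq:constraint}
\sum_{j\ge1}\Big(s-\sum_i\nu_j(k_i,l_i)\Big)^+\ \ge\ 2\binom s2-q.
\end{equation}
A maximising join has fewer than $s$ factors, and each finite $k_i$ or $l_i$ in it is less than $s$. Its best blow-ups are asymptotically extremal $(s,q)$-graphs.
\end{theorem}

The heart of the matter is a replacement theorem that works for all $s$ at once.

\begin{theorem}\label{thm:domination}
For every pattern $P$ with $\sigma_P<2$ there is a rook join $Q$ such that $\sigma_Q=\sigma_P$ and $\Sigma_s(Q)\le\Sigma_s(P)$ for all $s$.
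\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[ --- ]
\item Blow-ups of $Q_{1,l}$ are complete $l$-partite graphs, and $Q_{2,3}$ is the hexagon pattern of~\cite{FMSS}. The star patterns of that paper are $K_{1,k}=Q_{1,1}\vee Q_{1,k}$ and $K_{1,\infty}=Q_{1,1}\vee Q_{1,\infty}$.
\item The pattern $P$ may contain multiplicities greater than $2$. Theorem~\ref{thm:domination} shows that they are never needed below density $2$.
\end{enumerate}
\end{remark}

As a special case we obtain~\cite[Conjecture 5.1]{FMSS}.

\begin{corollary}[Additive conjecture]\label{cor:additive}
Let $s\ge4$.
\begin{enumerate}[(i)]
\item If $k\ge4$ and $\Sigma_s(K_{1,k})\le q<\min\{\Sigma_s(K_{1,k+1}),\Sigma_s(K_{1,\infty})\}$, then $\exS(s,q)=1+\frac{k-1}{3k+1}$.
\item If $q=\Sigma_s(K_{1,\infty})$, then $\exS(s,q)=4/3$.
\end{enumerate}
\end{corollary}

\subsubsection{Computational complexity}
All inputs are written in binary. The quantity~\eqref{eq:FK} can be evaluated in polynomial time, by bisection and Euclid's algorithm. Our second main result is that forbidding negative multiplicities makes the problem hard.

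A \emph{zero-error reduction} is a randomised algorithm that runs in expected polynomial time and always outputs an instance of polynomial size with the same answer as its input.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$. Given integers $s$ and $q$ with $\binom s2\le q<\frac32\binom s2$, it is NP-hard under zero-error reductions to distinguish between
\[
\exS(s,q)\ge\frac{2q}{s^2}\qquad\text{and}\qquad \exS(s,q)<\frac{2q}{s^2}-s^{-\eps}.
\]
In particular, $\exS(s,q)$ cannot be computed in polynomial time unless $\mathrm{NP}=\mathrm{ZPP}$.
\end{theorem}

Turán problems whose input is an arbitrary forbidden hypergraph can be undecidable, as Li and Liu~\cite{LL} have shown. In Theorem~\ref{thm:hard} the input is just two integers, and the hardness comes from arithmetic. The next result shows that the theorem is sharp in three respects.

\begin{theorem}\label{thm:algorithms}
The following hold.
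\begin{enumerate}[(i)]
\item Given $s$, $q<2\binom s2$ and a rational $\xi$, deciding whether $\exS(s,q)\ge\xi$ is in NP. It is therefore NP-complete under zero-error reductions.
\item For $q<2\binom s2$, the value $\exS(s,q)$ can be computed in time polynomial in $s$.
\item For fixed $\eps>0$ and $q\le(\frac32-\eps)\binom s2$, it can be computed in time polynomial in $\log s$.
\end{enumerate}
\end{theorem}

\subsection{Organisation of this paper}\label{sub:organisation}
Section~\ref{sec:prelim} analyses rook joins and attaches a lattice to each relevant pattern. Theorems~\ref{thm:main} and~\ref{thm:domination} and Corollary~\ref{cor:additive} are proved in Section~\ref{sec:density}, and Theorems~\ref{thm:hard} and~\ref{thm:algorithms} in Section~\ref{sec:complexity}. Section~\ref{sec:concluding} lists open problems.

\section{General preliminaries: patterns and lattices}\label{sec:prelim}

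\subsection{Basic notions and notation}
We write $\{y\}$ for the fractional part of $y$ and $\one$ for the all-ones vector. For a non-negative vector $f$, we write $|f|$ for the sum of its entries. Every pattern satisfies
\begin{equation}\label{eq:sandwich}
\sigma_P\binom s2\le\Sigma_s(P)\le\sigma_P\frac{s^2}2.
\end{equation}
For the first inequality, assign $s$ vertices to parts independently according to an optimal weighting. For the second, note that a blow-up with vector of part sizes $f$ has total multiplicity at most $\frac12f^{\mathrm T}A_Pf$.

The following fact is standard, and a version of it appears in~\cite[Section 2]{FMSS}.

\begin{lemma}\label{lem:patterns}
The density $\exS(s,q)$ is the supremum of $\sigma_P$ over all $(s,q)$-admissible patterns $P$.
\end{lemma}
\begin{proof}
Let $\sigma=\exS(s,q)$, fix $N\ge2$ and $\eta>0$, and take an extremal $(s,q)$-graph on $n$ vertices with $n$ large. Its multiplicities are at most $q$ and their mean is at least $\sigma$. So a positive proportion of the $N$-tuples of distinct vertices have mean multiplicity at least $\sigma-\eta$. Hence $\Omega(n^N)$ of these tuples induce the same labelled multigraph $H$.

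By Erdős's theorem~\cite{Erd2} that dense hypergraphs contain large complete partite hypergraphs, there are disjoint $s$-sets $U_1,\dots,U_N$ all of whose transversals induce $H$. Thus $H$, with loops $0$, is an admissible pattern, and $\sigma_H\ge(1-1/N)(\sigma-\eta)$.
\end{proof}

We shall measure multiplicities downwards from $2$. Define the matrix $B_P$ by $(B_P)_{ij}=2-(A_P)_{ij}$. The \emph{deficit} of a vector of part sizes $f\in\ZZ_{\ge0}^{V(P)}$ is
\[
D(f)=\frac12\Big(f^{\mathrm T}B_Pf-\sum_if_i(B_P)_{ii}\Big).
\]
This is $2\binom{|f|}2$ minus the total multiplicity of the blow-up. Put
\[
D_s(P)=\min_{|f|=s}D(f)=2\binom s2-\Sigma_s(P).
\]
If $\sigma_P<2$, the \emph{width} $R(P)$ of $P$ is defined by
\[
\frac1{R(P)}=2-\sigma_P=\min\{x^{\mathrm T}B_Px:\ x\ge0,\ |x|=1\}.
\]
Since $\sigma_P\ge0$, the width is at least $1/2$. The matrix $B_{P\vee P'}$ is block diagonal with blocks $B_P$ and $B_{P'}$, so
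\begin{equation}\label{eq:join}
R(P\vee P')=R(P)+R(P'),\qquad D_s(P\vee P')=\min_{0\le n\le s}\big(D_n(P)+D_{s-n}(P')\big).
\end{equation}

Say that $Q$ \emph{dominates} $P$ if $R(Q)=R(P)$ and $D_s(Q)\ge D_s(P)$ for all $s$. By~\eqref{eq:join}, domination is preserved by joins. Theorem~\ref{thm:domination} says that every pattern with $\sigma_P<2$ is dominated by a rook join.

\subsection{Rook joins}
For a rook join $Q$, let $\nu_j(Q)$ be the sum of $\nu_j(k,l)$ over its factors $Q_{k,l}$. Let $W_j(Q)=\nu_1(Q)+\dots+\nu_j(Q)$, with $W_0(Q)=0$.

\begin{lemma}\label{lem:rook}
Let $Q$ be the join of $r\ge0$ copies of $Q_{1,\infty}$ and some patterns $Q_{k_i,l_i}$ with $k_i,l_i$ finite. For $j\ge1$ put
\[
\phi_{ij}=\Big\{\frac{jl_i}{k_i+l_i}\Big\},\qquad d_j(Q)=\sum_i(k_i+l_i)\phi_{ij}(1-\phi_{ij}).
\]
Then the following hold.
\begin{enumerate}[(i)]
\item $R(Q)=r+\sum_ik_il_i/(k_i+l_i)$.
\item $D_s(Q)=\sum_{j\ge1}(s-\nu_j(Q))^+=\max_{j\ge0}\big(js-W_j(Q)\big)$.
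\item $\nu_j(Q)=jR(Q)+\sum_i\min\{k_i(1-\phi_{ij}),\,l_i\phi_{ij}\}$.
\item $W_{j-1}(Q)=\frac12\big(j^2R(Q)-rj-d_j(Q)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B=B_{Q_{k,l}}$, the form $x^{\mathrm T}Bx$ is the sum of the squares of the row totals and column totals of $x$. Its minimum subject to $|x|=1$ is $1/k+1/l$. Also $R(Q_{1,\infty})=1$, so (i) follows from~\eqref{eq:join}.

Similarly, $D(f)$ is the sum of $\binom c2$ over all row totals and column totals $c$ of $f$. The rows and the columns can be balanced simultaneously, so
\[
D_{n+1}(Q_{k,l})-D_n(Q_{k,l})=\lfloor n/k\rfloor+\lfloor n/l\rfloor=\#\{j:\ \nu_j(k,l)\le n\}.
\]
This also holds for $Q_{1,\infty}$. Thus the increments of each factor are non-negative and non-decreasing, and exactly $\nu_j(k,l)$ of them are less than $j$. By~\eqref{eq:join}, $D_s(Q)$ is the sum of the $s$ smallest increments of all the factors together. Exactly $(s-\nu_j(Q))^+$ of these are at least $j$. This gives the first equality in (ii), and the second holds because $\nu_j(Q)$ is non-decreasing in $j$.

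Parts (iii) and (iv) are additive over factors and are clear for $Q_{1,\infty}$. For $Q_{k,l}$ put
\[
\alpha=\frac l{k+l},\qquad \beta=\frac k{k+l},\qquad \phi=\{j\alpha\},\qquad R=k\alpha=l\beta.
\]
The integers $u=j\alpha-\phi$ and $v=j\beta+\phi-1$ are non-negative and have sum $j-1$. Both $uk$ and $vl$ are at most $jR$, while $(u+1)k=jR+k(1-\phi)$ and $(v+1)l=jR+l\phi$ are at least $jR$. So the first $j-1$ terms of the merged list are $k,\dots,uk$ and $l,\dots,vl$, and (iii) follows. Finally,
\[
2W_{j-1}=ku(u+1)+lv(v+1)=j^2R-(k+l)\phi(1-\phi).\qedhere
\]
\end{proof}

If $k=1$, then $\phi$ is either $0$ or at least $1/(l+1)$, and (iii) becomes
\begin{equation}\label{eq:ceiling}
\nu_j(1,l)=\lceil jl/(l+1)\rceil.
\end{equation}

\subsection{Root patterns}
Call $P$ a \emph{root pattern} if it is not a join of two smaller patterns, the matrix $B_P$ is positive definite, and the vector $x=B_P^{-1}\one$ has positive entries. In that case $x/|x|$ is an optimal weighting, by convexity, and so $R(P)=|x|$.

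The next lemma is the usual passage to a dense matrix, as in~\cite{BES,Sid}.

\begin{lemma}\label{lem:dense}
Every pattern $P$ with $\sigma_P<2$ is dominated by a join of root patterns.
\end{lemma}
\begin{proof}
Take an induced subpattern $P'$ of the same width $R$ with as few vertices as possible. It dominates $P$. Let $B=B_{P'}$ and let $\mu$ be an optimal weighting. By minimality $\mu$ is strictly positive, and hence $B\mu=\one/R$.

If $y\ne0$ is orthogonal to $\one$, then $\mu^{\mathrm T}By=0$, and so
\[
(\mu+ty)^{\mathrm T}B(\mu+ty)=1/R+t^2y^{\mathrm T}By.
\]
If $y^{\mathrm T}By\le0$, we could increase $t$ until an entry of $\mu+ty$ vanishes, contradicting minimality. Thus $B$ is positive definite on $\one^\perp$. Since $\mu^{\mathrm T}B\mu>0$ and $\mu$ is $B$-orthogonal to $\one^\perp$, the matrix $B$ is positive definite. Its indecomposable diagonal blocks give the required root patterns.
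\end{proof}

Let $P$ be a root pattern, with $B=B_P$, $x=B^{-1}\one$ and $R=R(P)$. Choose linearly independent vectors $g_i$ with Gram matrix $B$, and let $L$ be the lattice they generate. Write $g(f)=\sum_if_ig_i$ and $\rho=g(x)$. Then
\begin{equation}\label{eq:rho}
\langle\rho,g_i\rangle=1,\qquad \|\rho\|^2=R,\qquad \langle\rho,g(f)\rangle=|f|\quad(f\ge0).
\end{equation}

Since loops are non-negative, each $\|g_i\|^2=B_{ii}$ is $1$ or $2$. This brings in root lattices, as in the theory of graphs with least eigenvalue at least $-2$~\cite{CGSS,DC}. We use Witt's theorem~\cite[Chapter 4, Section 3]{CS}: \emph{a positive definite integral lattice generated by vectors of squared length $1$ or $2$ is an orthogonal sum of copies of $\ZZ$, $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$.} All of these except $\ZZ$ are even, and all except $A_n$ have determinant at most $4$.

\begin{lemma}\label{lem:witt}
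For a root pattern, either $\det B=1$, or $B_{ii}=2$ for all $i$. Moreover, either $\det B\le4$, or $L$ is isometric to $A_{N-1}=\{y\in\ZZ^N:\sum_ay_a=0\}$ for some $N$.
\end{lemma}
\begin{proof}
Collect all the copies of $\ZZ$ in Witt's decomposition into one summand. Non-zero vectors in the other summands have squared length at least $2$, so each $g_i$ lies in a single summand. As $P$ is not a join, there is only one summand.
\end{proof}

\section{The extremal density below two}\label{sec:density}

\subsection{Strategy}
By Lemma~\ref{lem:dense}, it is enough to dominate a root pattern $P$. The rook join that we use depends only on $L$ and $\rho$. The task is to find, for each $s$, a blow-up of $P$ whose deficit is no larger than that of this join.

For some widths the greedy argument behind~\eqref{eq:FK} does this. In general we find a non-negative integer vector $f$ with $g(f)$ close to $j\rho$, where $j=\lfloor s/R\rfloor$, and then add or delete vertices until exactly $s$ remain. When the determinant is small, we obtain $f$ by random rounding. For the lattices $A_{N-1}$, we obtain it by rounding a flow on a tree.

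\subsection{Preliminaries: adding and deleting vertices}
In this subsection $P$ is a root pattern of width $R$.

\begin{lemma}\label{lem:step}
Consider a blow-up of $P$ on $n$ vertices.
\begin{enumerate}[(i)]
\item A vertex can be added so that the deficit increases by at most $\lfloor n/R\rfloor$.
\item If $n\ge1$, a vertex can be deleted so that the deficit decreases by at least $\lceil n/R\rceil-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be the vector of part sizes. Adding a vertex to part $i$ increases the deficit by the integer $\langle g(f),g_i\rangle$. By~\eqref{eq:rho}, the mean of these integers with weights $x_i/R$ is $n/R$. This proves (i).

Deleting a vertex from part $i$ decreases the deficit by $\langle g(f),g_i\rangle-B_{ii}$. The mean of $\langle g(f),g_i\rangle$ with weights $f_i/n$ is $\|g(f)\|^2/n$. By~\eqref{eq:rho} and the Cauchy--Schwarz inequality, this is at least $n/R$. As $B_{ii}\le2$, part (ii) follows.
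\end{proof}

Applying (i) repeatedly, starting from the empty blow-up, gives the bound of Füredi and Kündgen in the form
\begin{equation}\label{eq:greedy}
D_s(P)\le\sum_{n=0}^{s-1}\lfloor n/R\rfloor=\sum_{j\ge1}\big(s-\lceil jR\rceil\big)^+.
\end{equation}
In particular, if $s<R$ then $D_s(P)\le0\le D_s(Q)$ for every rook join $Q$. For larger $s$ we use both parts of Lemma~\ref{lem:step}.

\begin{lemma}[Comparison lemma]\label{lem:compare}
Suppose that $B_{ii}=2$ for all $i$. Let $Q$ be a rook join of width $R$ with exactly $r$ factors $Q_{1,\infty}$. Let $j\ge1$ and $jR\le s<(j+1)R$. Then for every $f\in\ZZ_{\ge0}^{V(P)}$ we have $D_s(P)-D_s(Q)\le X+Y$, where
\begin{align*}
X&=\tfrac12\big(\|g(f)-j\rho\|^2-d_j(Q)-rj\big),\\
Y&=\big(s-\max\{|f|,\lceil jR\rceil\}\big)^+-\big(s-\nu_j(Q)\big)^+.
\end{align*}
\end{lemma}
\begin{proof}
Define $E(f)=D(f)-(j-1)|f|$. By~\eqref{eq:rho},
\[
E(f)=\tfrac12\|g(f)\|^2-j|f|=\tfrac12\|g(f)-j\rho\|^2-\tfrac12j^2R.
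\]
Starting from $f$, add or delete vertices by Lemma~\ref{lem:step} until $s$ vertices remain. Let $n$ denote the number of vertices before a given step.
\begin{enumerate}[ --- ]
\item A deletion has $n>s\ge jR$. It lowers the deficit by at least $j-1$, so it does not increase $E$.
\item An addition with $n<jR$ raises the deficit by at most $j-1$, so it does not increase $E$.
\item An addition with $jR\le n<s$ raises the deficit by at most $j$, so it increases $E$ by at most $1$.
\end{enumerate}
It follows that
\[
D_s(P)\le(j-1)s-\tfrac12j^2R+\tfrac12\|g(f)-j\rho\|^2+\big(s-\max\{|f|,\lceil jR\rceil\}\big)^+.
\]
On the other hand, Lemma~\ref{lem:rook}(ii) gives $D_s(Q)\ge(j-1)s-W_{j-1}(Q)+(s-\nu_j(Q))^+$. Substitute Lemma~\ref{lem:rook}(iv) and subtract.
\end{proof}

\subsection{Domination by rook joins: proof of Theorem~\ref{thm:domination}}
Let $P$ be a root pattern of width $R$. By Lemma~\ref{lem:witt}, one of the following three cases applies.

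\medskip\noindent\textbf{Case I: $\{R\}=0$, or $\{R\}=l/(l+1)$ for some integer $l\ge1$.}
Let $Q$ be the join of $\lfloor R\rfloor$ copies of $Q_{1,\infty}$, together with $Q_{1,l}$ if $R$ is not an integer. By~\eqref{eq:ceiling} we have $\nu_j(Q)=\lceil jR\rceil$ for all $j$. So $Q$ dominates $P$, by~\eqref{eq:greedy} and Lemma~\ref{lem:rook}(ii).

\medskip\noindent\textbf{Case II: $\det B\le4$, and Case I does not apply.}
Put $t=\det B$. The entries of $x=B^{-1}\one$ are positive multiples of $1/t$, and $R=|x|\ge1/2$. Therefore $t\in\{3,4\}$ and $R=r+1+1/t$ for some integer $r\ge0$. By Lemma~\ref{lem:witt}, $B_{ii}=2$ for all $i$.

Let $Q$ be the join of $r$ copies of $Q_{1,\infty}$ with $Q_{1,2}\vee Q_{1,2}$ if $t=3$, and with $Q_{1,1}\vee Q_{1,3}$ if $t=4$. Then $R(Q)=R$, and~\eqref{eq:ceiling} gives
\begin{equation}\label{eq:nuII}
\nu_j(Q)=\begin{cases}\lceil jR\rceil+1&\text{if }j\equiv-1\pmod t,\\ \lceil jR\rceil&\text{otherwise.}\end{cases}
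\end{equation}
For $s<2R$, the bound~\eqref{eq:greedy} already yields $D_s(P)\le(s-\nu_1(Q))^+\le D_s(Q)$. So suppose that $j=\lfloor s/R\rfloor\ge2$.

Round each $jx_i$ up or down to an integer $f_i$, independently and with expectation $jx_i$. Then
\[
\mathbb E\|g(f)-j\rho\|^2=\sum_i2\{jx_i\}(1-\{jx_i\}).
\]
As $x_i$ is a positive multiple of $1/t$, the $i$th term is at most $cx_i$, with $c$ as in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
&c&d_j(Q)&b=\frac12\big(c(1+1/t)-d_j(Q)\big)\\\hline
t\mid j&0&0&0\\
t=3,\ 3\nmid j&4/3&4/3&2/9\\
t=4,\ j\text{ odd}&3/2&5/4&5/16\\
t=4,\ j\equiv2\ (\mathrm{mod}\ 4)&2&1&3/4
\end{array}
\]
Fix an outcome $f$ with $\|g(f)-j\rho\|^2\le cR$, and apply Lemma~\ref{lem:compare}. Since $j\ge2\ge c$,
\[
X\le b-\tfrac r2(j-c)\le\tfrac34.
\]
By~\eqref{eq:nuII} we have $Y\le1$. Moreover $Y\le0$ unless $j\equiv-1\pmod t$ and $s>\lceil jR\rceil$.

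In this exceptional situation $(j+1)R$ is an integer, so $(j+1)R\ge s+1\ge jR+2$. Hence $R\ge2$ and $r\ge1$. If $t=3$, this gives $X\le\frac29-\frac12(2-\frac43)<0$. If $t=4$, then $j\ge3$ and $X\le\frac5{16}-\frac12(3-\frac32)<0$.

Thus $X+Y<1$ in all situations. Deficits are integers, so $D_s(P)\le D_s(Q)$.

\medskip\noindent\textbf{Case III: $L=A_{N-1}$, and Case I does not apply.}
Each $g_i$ has the form $e_a-e_b$, where $e_1,\dots,e_N$ is the standard basis of $\ZZ^N$. Regard $g_i$ as an arc from $a$ to $b$. As the $g_i$ form a basis of $L$, these arcs form an oriented spanning tree on $N$ nodes. A vector $f\ge0$ is a flow on this tree, and $g(f)_a$ is its net outflow at the node $a$.

By~\eqref{eq:rho}, $\rho_a-\rho_b=1$ along every arc, so the coordinates of $\rho$ are congruent modulo $1$. They sum to zero, and hence
\[
\rho_a=z_a-\frac kN,\qquad z_a\in\ZZ,\qquad \sum_az_a=k,
\]
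for some integer $k$ with $0\le k<N$. Put $l=N-k$. Then
\[
R=\|\rho\|^2=R_0+r,\qquad\text{where}\quad R_0=\frac{kl}N,\quad r=\sum_az_a(z_a-1)\ge0.
\]
As $R$ is not an integer, $k\ge1$. Let $Q$ be the join of $Q_{k,l}$ with $r$ copies of $Q_{1,\infty}$, so that $R(Q)=R$. Write $\alpha=l/N$ and $\beta=k/N$.

\smallskip\noindent\emph{Claim. There is a real flow $x'\ge0$ with $|x'|\ge R_0-r/2$ and $-\beta\le g(x')_a\le\alpha$ for every node $a$.}
\smallskip

To see this, decompose the flow $x$, whose net outflow is $\rho$, into weighted directed paths from sources to sinks. The sources are the nodes with $z_a\ge1$, and such a node sends total weight $\alpha+z_a-1\ge\alpha z_a$. The sinks are the nodes with $z_a\le0$, and such a node receives total weight $\beta-z_a$. The total weight of the paths is therefore at least $\alpha\sum_az_a^+\ge\alpha k=R_0$.

Now lower the path weights until each source sends at most $\alpha$ and each sink receives at most $\beta$. This removes weight at most $z_a-1$ for a source $a$, and at most $-z_a$ for a sink $a$. In both cases the amount is at most $z_a(z_a-1)/2$. The remaining paths thus have total weight at least $R_0-r/2$. Each contains at least one arc, so their sum is a flow $x'$ as in the claim.

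\smallskip
We may assume that $j=\lfloor s/R\rfloor\ge1$. Put
\[
\phi=\{j\alpha\},\qquad \lambda=\min\Big\{\frac{1-\phi}\alpha,\frac\phi\beta\Big\}.
\]
Then $\lambda\le1$, because $\alpha+\beta=1$. By Lemma~\ref{lem:rook}(iii), $\nu_j(Q)=jR+\lambda R_0$. Every $j\rho_a$ has fractional part $\phi$, so the polytope
\[
\big\{f\ge0:\ j\rho_a-\phi\le g(f)_a\le j\rho_a+1-\phi\ \text{ for all }a\big\}
\]
is defined by integer bounds. It is bounded because $g$ is injective, and it contains $jx+\lambda x'$ by the claim. The incidence matrix of a digraph is totally unimodular, so the vertices of this polytope are integral~\cite[Chapter 19]{Sch}. It therefore contains an integer point $f$ with
\[
|f|\ge|jx+\lambda x'|\ge jR+\lambda(R_0-r/2)\ge\nu_j(Q)-r/2.
\]

The coordinates of $g(f)-j\rho$ lie in $\{-\phi,1-\phi\}$ and sum to zero. Hence exactly $N\phi$ of them equal $1-\phi$, and
\[
\|g(f)-j\rho\|^2=N\phi(1-\phi)=d_j(Q).
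\]
In Lemma~\ref{lem:compare} we thus have $X=-rj/2$ and $Y\le r/2$. As $j\ge1$, we conclude that $D_s(P)\le D_s(Q)$.

\medskip
Every root pattern is therefore dominated by a rook join. The theorem follows from Lemma~\ref{lem:dense} and~\eqref{eq:join}.\qed

\subsection{The formula and the additive conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:sandwich}, an admissible pattern has $\sigma_P\le q/\binom s2<2$. By Lemma~\ref{lem:patterns} and Theorem~\ref{thm:domination}, $\exS(s,q)$ is the supremum of $2-1/R(Q)$ over admissible rook joins $Q$. There is at least one such join, namely $Q_{1,1}$. By Lemma~\ref{lem:rook}, the width of $Q$ is the sum in the statement, and admissibility is exactly~\eqref{eq:constraint}.

It remains to see that the supremum is attained. The right-hand side of~\eqref{eq:constraint} is positive, so $\nu_1(Q)<s$, and $Q$ has fewer than $s$ factors. Suppose that $Q_{k,l}$ is a factor with $k\le l$ and $s\le l<\infty$. For $n\le s$ we have $D_n(Q_{k,l})=\sum_j(n-jk)^+$, which is also the value of $D_n$ for the join of $k$ copies of $Q_{1,\infty}$. Replacing the factor by these copies preserves admissibility and increases the width. So only finitely many joins need be considered, and a maximiser has the stated form.
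\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
The patterns $K_{1,k}$ and $K_{1,\infty}$ have widths $\frac32-\frac1{k+1}$ and $\frac32$, which gives the lower bounds. We have $\nu_j(K_{1,\infty})=\lceil3j/2\rceil$. In particular $D_s(K_{1,\infty})>0$, so Theorem~\ref{thm:main} applies. By Lemma~\ref{lem:rook}(iii), every rook join satisfies $\nu_j(Q)\ge\lceil jR(Q)\rceil$.

If $R(Q)\ge3/2$, it follows that $\Sigma_s(Q)\ge\Sigma_s(K_{1,\infty})$. If $R(Q)>3/2$, then the inequality is strict, since $\nu_2(Q)\ge4>\nu_2(K_{1,\infty})$ and $s\ge4$. This proves (ii).

For (i), it remains to show that no $Q$ with $\frac32-\frac1{k+1}<R(Q)<\frac32$ is admissible. Such a width exceeds $13/10$, and each factor has width at least $1/2$. So $Q$ is either a star $K_{1,k'}$ or one of
\[
Q_{2,4},\qquad Q_{2,5},\qquad Q_{1,2}\vee Q_{1,2},\qquad Q_{1,2}\vee Q_{1,3},\qquad Q_{1,2}\vee Q_{1,4}.
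\]
These five have the same widths as $K_{1,k'}$ for $k'=5,13,5,11,29$ respectively.

A factor $Q_{k_i,l_i}$ contributes at most $(k_i+l_i)/4$ to $d_j$, and $Q_{1,2}$ contributes at most $2/3$. So each of the five joins has $d_j(Q)<2$ for all $j$. By Lemma~\ref{lem:rook}(iv), the integer $W_{j-1}(K_{1,k'})-W_{j-1}(Q)$ is less than $1$, and hence at most $0$. By Lemma~\ref{lem:rook}(ii), $K_{1,k'}$ dominates $Q$.

In every case $k'>k$, so $\Sigma_s(Q)\ge\Sigma_s(K_{1,k'})\ge\Sigma_s(K_{1,k+1})>q$.
\end{proof}

\section{Computational complexity}\label{sec:complexity}

\subsection{Strategy}
By~\eqref{eq:sandwich}, when $s$ is very large, admissibility is almost the same as an upper bound on the density. So $\exS(s,q)$ detects whether a given rational is the width of a rook join. For rationals $2-\theta$ just below $2$, this essentially asks whether $\theta$ is a sum of two unit fractions. That is a question about divisors in a residue class, and it can encode \textsc{Subset Sum}.

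Encoding an additive problem in the divisors of an integer built from suitable primes is a known idea. See~\cite{CCS}, and the proof in~\cite[Appendix]{ST}, based on ideas of Shor, that finding a divisor in an interval is hard.

\subsection{Preliminaries: widths just below two}
Let $\cR$ be the set of widths of rook joins.

\begin{lemma}\label{lem:neartwo}
Let $0<\theta<1/30$. Then $2-\theta\in\cR$ if and only if $\theta=1/x+1/y$ or $\theta=4/N$ for some positive integers $x,y$ or $N$.
\end{lemma}
\begin{proof}
The joins $Q_{1,x-1}\vee Q_{1,y-1}$ and $Q_{2,N-2}$ show that the condition is sufficient.

Conversely, a rook pattern of width less than $2$ has width $1-1/x$ with $x\ge2$, or $2-4/N$ with $N\ge4$, or one of $3/2$, $12/7$ and $15/8$. A join of width $2-\theta$ has at most three factors.

If it has one factor, then $\theta=4/N$.

If it has two factors, both of width less than $1$, then $\theta=1/x+1/y$. Otherwise two factors have widths $1-1/x$ and $2-4/N$ with $4\le N\le7$, and $\theta=1/x+4/N-1$. For $N\ge5$, the condition $\theta>0$ forces $x\le4$, and then $\theta\ge1/(Nx)\ge1/28$. So $N=4$ and $\theta=1/x$.

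If it has three factors, then each has width less than $1$, and $\theta=1/x+1/y+1/z-1$ with $2\le x\le y\le z$. Since $\theta>0$, either $x=y=2$ and $\theta=1/z$, or $(x,y)=(2,3)$ and $z\le5$. The latter gives $\theta\ge1/30$, which is excluded.

Finally, a unit fraction $1/x$ equals $1/(2x)+1/(2x)$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\theta=u/v<1/60$ be in lowest terms, with $u\ge5$. If $\theta$ is not a sum of two unit fractions, then every element of $\cR$ is at distance at least $v^{-5}$ from $2-\theta$.
\end{lemma}
\begin{proof}
Suppose that $2-\theta'\in\cR$ and $|\theta'-\theta|<v^{-5}$. Then $\theta/2<\theta'<1/30$, so Lemma~\ref{lem:neartwo} applies to $\theta'$. Our hypotheses imply that $\theta'\ne\theta$.

If $\theta'=4/N$, then $N<8/\theta<2v$, and $|\theta-\theta'|\ge1/(vN)>v^{-5}$.

If $\theta'=1/x+1/y$ with $x\le y$, then $x\le2/\theta'<4/\theta<v$. Since $\theta\ne1/x$, we have $|\theta-1/x|\ge1/(vx)>v^{-2}$. Hence $1/y>v^{-2}-v^{-5}>v^{-3}$, and $|\theta-\theta'|\ge1/(vxy)>v^{-5}$.

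Both cases give a contradiction.
\end{proof}

\subsection{Sums of two unit fractions}
We need primes in prescribed classes modulo a power of $3$. The following is a special case of a theorem of Barban, Linnik and Chudakov~\cite{BLC}, later extended by Gallagher~\cite{Gal}.

\begin{theorem}[Barban--Linnik--Chudakov]\label{thm:BLC}
Let $u=3^n$. As $n\to\infty$, the number of primes $p\le u^3$ with $p\equiv b\pmod u$ is
\[
(1+o(1))\frac{u^3}{\varphi(u)\log(u^3)},
\]
uniformly over all $b$ coprime to $3$. Here $\varphi$ is Euler's function.
\end{theorem}

Thus, once $n$ exceeds an absolute constant $n_0\ge2$, a random member of such a class in $(u,u^3]$ is prime with probability $\Omega(1/n)$. Primality can be tested in polynomial time~\cite{AKS}. So such a prime can be found, without error, in expected time polynomial in $n$.

\begin{proposition}\label{prop:egypt}
Given coprime integers $u\ge9$ and $v>u^3$, it is NP-hard under zero-error reductions to decide whether $u/v$ is a sum of two unit fractions.
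\end{proposition}
\begin{proof}
We reduce from \textsc{Subset Sum}, which is NP-complete~\cite{Kar}: given positive integers $b_1,\dots,b_h$ and $T_0$, decide whether some of the $b_i$ sum to $T_0$.

\emph{Step 1: allowing signs.} Put $M=1+T_0+\sum_ib_i$, and define
\[
a_i=4^iM+b_i,\qquad a_{h+i}=4^iM\qquad(1\le i\le h),\qquad T=T_0+M\sum_{i=1}^h4^i.
\]
We claim that the instance has a solution if and only if
\begin{equation}\label{eq:signed}
\sum_{i=1}^{2h}\delta_ia_i=T\quad\text{for some }\delta_1,\dots,\delta_{2h}\in\{-1,0,1\}.
\end{equation}
Indeed, the equation in~\eqref{eq:signed} reads
\[
M\sum_{i=1}^h4^i(\delta_i+\delta_{h+i}-1)=T_0-\sum_{i=1}^h\delta_ib_i.
\]
The right-hand side has absolute value less than $M$, so the equation holds exactly when both sides vanish. The coefficients $\delta_i+\delta_{h+i}-1$ lie between $-3$ and $1$. Looking at the first non-zero one modulo $4$ shows that the left-hand side vanishes only when they all do. This forces $\delta_i\in\{0,1\}$ and $\delta_{h+i}=1-\delta_i$, and the claim follows.

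\emph{Step 2: choosing primes.} Take the least $n>n_0$ with $3^{n-1}>T+\sum_{i=1}^{2h}a_i$, and let $u=3^n$. Modulo $u$, the number $4$ has order $3^{n-1}$, and every power of $4$ is congruent to $1$ modulo $3$. Find primes $p_0,\dots,p_{2h}\in(u,u^3]$ with
\[
p_0\equiv-4^T,\qquad p_i\equiv4^{a_i}\quad(1\le i\le2h)\pmod u.
\]
These residues are distinct, so the primes are distinct. Let $v=p_0p_1\cdots p_{2h}$. Then $v>u^3$, the numbers $u$ and $v$ are coprime, and both have polynomially many digits.

\emph{Step 3: correctness.} For positive integers $x$ and $y$, the equation $u/v=1/x+1/y$ is equivalent to
\[
(ux-v)(uy-v)=v^2,
\]
and it makes both factors positive. So a solution gives a positive divisor $d$ of $v^2$ with $d\equiv-v\pmod u$. Conversely, for such a divisor we also have $v^2/d\equiv-v\pmod u$, and the two divisors give a solution.

The ratios $d/v$ are exactly the products $\prod_{i=0}^{2h}p_i^{\delta_i}$ with $\delta_i\in\{-1,0,1\}$. Such a product is congruent to $-1$ modulo $u$ if and only if $\delta_0=\pm1$ and
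\[
\delta_0T+\sum_{i=1}^{2h}\delta_ia_i\equiv0\pmod{3^{n-1}}.
\]
By the choice of $n$, this congruence is an equality. Changing all signs if necessary, we obtain precisely~\eqref{eq:signed}.
\end{proof}

\subsection{Hardness: proof of Theorem~\ref{thm:hard}}
We may assume that $\eps\le1$. Let $\theta=u/v$ be as in Proposition~\ref{prop:egypt}, so that $\theta<1/81$. Set
\[
m=2-\frac1{2-\theta}=\frac{3v-2u}{2v-u},\qquad s=2(2v-u)v^{\lceil6/\eps\rceil},\qquad q=\frac{ms^2}2.
\]
Then $s$ and $q$ are integers computable in polynomial time, and $m=2q/s^2$. Both $2/s$ and $s^{-\eps}$ are at most $v^{-6}$. Since $1<m<\frac32-\frac\theta4$, we have
\begin{equation}\label{eq:window}
1<\frac q{\binom s2}=\frac{ms}{s-1}<m+\frac2s\le m+v^{-6}<\frac32.
\end{equation}

Suppose that $\theta$ is a sum of two unit fractions. By Lemma~\ref{lem:neartwo}, some rook join $Q$ has $\sigma_Q=m$. It is admissible by~\eqref{eq:sandwich}, so $\exS(s,q)\ge m$.

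Suppose instead that $\theta$ is not such a sum. By Theorem~\ref{thm:main}, $\exS(s,q)=\sigma_Q$ for some admissible rook join $Q$. By~\eqref{eq:sandwich} and~\eqref{eq:window}, $\sigma_Q<m+v^{-6}$ and $R(Q)<2$. Lemma~\ref{lem:gap} now gives
\[
|\sigma_Q-m|=\frac{|R(Q)-(2-\theta)|}{R(Q)(2-\theta)}>\frac{v^{-5}}4>v^{-6}.
\]
Hence $\exS(s,q)<m-v^{-6}\le m-s^{-\eps}$.\qed

\subsection{Algorithms: proof of Theorem~\ref{thm:algorithms}}
Every rook join has $\nu_j(Q)\ge j/2$. So by Lemma~\ref{lem:rook}(ii), $Q$ is admissible if and only if, for some $j$ with $1\le j<2s$,
\[
W_j(Q)\le C_j:=js-2\binom s2+q.
\]
Note that $C_j<2s^2$. For fixed $j$, maximising $R(Q)$ under this constraint is a knapsack problem with repetition. The items are $Q_{1,\infty}$ and the $Q_{k,l}$ with $k,l<s$. Their weights $W_j$ are positive integers and their values are their widths. Dynamic programming solves all of these problems in time polynomial in $s$, which proves (ii).

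For (i) we use the exchange argument of Eisenbrand and Shmonin~\cite{ES}. For the best $j$, take an optimal solution with the fewest distinct items, and let $n$ be their number. If $2^n>C_j+1$, then two different sets of these items have the same total weight. After removing common items, we may assume that the two sets are disjoint. We can then repeatedly trade one set for the other, in a direction that does not lower the value, until some item is used up. This contradicts minimality.

So $n=O(\log s)$. The index $j$, the $n$ items and their multiplicities form a certificate of polynomial size, which can be checked using Lemma~\ref{lem:rook}(i) and (iv). Together with Theorem~\ref{thm:hard}, this proves (i).

For (iii), an admissible join has width at most $2/(1+2\eps)<2$, by~\eqref{eq:sandwich}. It therefore has at most three factors. All but the widest have width at most $1/(1+2\eps)$, so they are of the form $Q_{1,l}$ with $l\le1/(2\eps)$. In an optimal join, the widest factor is $Q_{1,\infty}$, or it is $Q_{k,l}$ with $k\le3$ and $l<s$.

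Apart from this last parameter $l$, there are boundedly many choices. Since $Q_{k,l}$ is a subpattern of $Q_{k,l+1}$, the largest admissible $l$ can be found by binary search. To test a join $Q$ for admissibility, find the number $j$ of indices $i$ with $\nu_i(Q)\le s$ by a second binary search, and evaluate $D_s(Q)=js-W_j(Q)$ by Lemma~\ref{lem:rook}.\qed

\section{Concluding remarks and open problems}\label{sec:concluding}

\subsection{Larger ambient multiplicity}
For $a\binom s2\le q<(a+1)\binom s2$, the proof of Lemma~\ref{lem:dense} produces a lattice generated by vectors of squared length at most $a+1$. When $a\ge2$ there is no analogue of Witt's classification, and we have not obtained a counterpart of Theorem~\ref{thm:domination}. In particular, we could not decide the following.

\begin{question}
Is $\exS(s,q)$ attained by a finite pattern for all $s$ and $q$? Is it always rational?
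\end{question}

\subsection{Other questions}
Randomness enters Theorem~\ref{thm:hard} only in the search for primes, and it would be good to remove it. Our hard instances all have $q<\frac32\binom s2$, and we do not know whether the problem is also hard for each fixed $a\ge2$.

Finally, our method depends on $B_P$ being an integer matrix. It does not carry over to the Mubayi--Terry problem, where the multiplicities are replaced by their logarithms.

\begin{question}
Given $s$ and $q$, is it NP-hard to compute the extremal geometric density in the Mubayi--Terry problem?
\end{question}

\end{document}
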